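\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\bn}{\boldsymbol{n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Integral closures of half-factorial domains]{On half-factorial domains whose integral closures\\ have all possible length sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a one-dimensional Noetherian half-factorial domain whose integral closure is not half-factorial and, in fact, has every finite nonempty subset of $\nn_{\ge 2}$ as a length set. We also construct a half-factorial domain whose integral closure satisfies the ascending chain condition on principal ideals and has every nonempty subset of $\nn_{\ge 2}$ as a length set.
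\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an integral domain, and let $\overline R$ be its integral closure. The length set $\mathsf L(b)$ of a nonzero nonunit $b \in R$ consists of all $\ell \in \nn$ such that $b$ is a product of $\ell$ atoms. The domain is atomic if all these sets are nonempty, as happens under the ascending chain condition on principal ideals (ACCP). It is half-factorial if they are all singletons. Half-factoriality goes back to Carlitz \cite{Ca60}, Skula \cite{Sk76}, and Zaks \cite{Za76}, and it has been a central theme of factorization theory ever since (see the survey \cite{CC00} and the monograph \cite{GHK06}, and see \cite{Ki26, MS26} for current work).

\smallskip
Unlike factorial domains, half-factorial domains need not be integrally closed, the standard example being $\zz[\sqrt{-3}]$. Coykendall \cite{Co99} proved that the integral closure of a half-factorial order in a number field is half-factorial (see \cite{Ra23, BCMM24} for more on such orders), and the same was conjectured for all half-factorial domains (see \cite{CC00}). He then found a half-factorial domain whose integral closure is not atomic \cite{Co03}. In that example factorizations cease to exist. This cannot happen for a Noetherian domain, whose integral closure is a Krull domain. So the following problem remained (see \cite{Co03} and the survey \cite{Co05}).

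\begin{quote}
\emph{Let $R$ be half-factorial, and suppose that $\overline R$ is atomic. Is $\overline R$ half-factorial? Is this true at least when $R$ is Noetherian?}
\end{quote}

\noindent To the best of our knowledge, both questions have been open until now. Their analogues for affine monoids have negative answers (see \cite{BR22} for the arithmetic of root closures). This does not decide the matter for domains, because half-factoriality does not pass from a monoid to its monoid algebra.

\smallskip
At the opposite end from half-factorial domains are those in which all conceivable length sets occur. Kainrath \cite{Ka99} showed that every finite nonempty subset of $\nn_{\ge 2}$ is a length set of any Krull monoid with infinite class group and prime divisors in all classes. Geroldinger and Gotti \cite{GG24} constructed domains with the ACCP in which the infinite subsets occur as well. We answer both questions above in the negative by showing that integral closure can lead from one extreme to the other.

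\begin{theorem} \label{thm:noetherian}
Let $K$ be a countable algebraically closed field.
\begin{enumerate}
\item There is a one-dimensional Noetherian half-factorial domain $R \supseteq K$ such that every finite nonempty subset of $\nn_{\ge 2}$ is a length set of the Dedekind domain $\overline R$.
\item For each finite nonempty $L \subseteq \nn_{\ge 2}$, there is a one-dimensional Noetherian half-factorial domain $R \supseteq K$ such that $\overline R$ is a finitely generated $R$-module, has finite class group, and has $L$ as a length set.
\end{enumerate}
\end{theorem}

Length sets of Krull domains are finite, so no further sets can occur in (1). Nor can $\overline R$ be a finitely generated $R$-module in (1), as we prove in Proposition~\ref{prop:sharp}. Without the Noetherian condition we obtain the infinite sets too.

\begin{theorem} \label{thm:accp}
For every field $K$, there is a half-factorial domain $R \supseteq K$ such that $\overline R$ satisfies the {\rm ACCP} and every nonempty subset of $\nn_{\ge 2}$ is a length set of $\overline R$.
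\end{theorem}

Our starting point is the method of \cite{GG24}. There, blocks are glued along one common element, each block contributing one factorization length. Coprime denominators keep the blocks independent, so that every relation splits block by block (\cite[Proposition~3.1 and Lemma~3.5]{GG24}). We use this principle both to create prescribed lengths and to force all lengths to agree. The link with integral closure is that the glued monoid $\langle \frac12, \frac13 \rangle$ is, up to scaling, the value monoid of a cusp. Normalization adds the element $\frac16 = \frac12 - \frac13$, which couples blocks that were independent before.

\smallskip
Section~\ref{sec:background} fixes notation and contains a gluing lemma for domains. In Section~\ref{sec:single}, we find for each finite $L$ a half-factorial monoid whose root closure has $L$ as a length set (Proposition~\ref{prop:hf} and Theorem~\ref{thm:single}). In Section~\ref{sec:noetherian}, we realize the two monoids by a Noetherian domain and its integral closure, which gives Theorem~\ref{thm:noetherian}. Theorem~\ref{thm:accp} is proved in Section~\ref{sec:accp}.

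\section{Background} \label{sec:background}

\subsection{General Notation}

We write $\nn$ and $\nn_0$ for the positive and the nonnegative integers, $[1,\ell]$ for $\{1, \dots, \ell\}$, and $\ff_3$ for the field with three elements. For a set $I$, the free abelian group $\zz^{(I)}$ has standard basis $(\varepsilon_i)_{i \in I}$, and $\nn_0^{(I)}$ is the submonoid generated by this basis. The order of a Laurent series $a$ in the variable $t$ is denoted by $\ord a$.

\subsection{Monoids and Factorizations}

All monoids are commutative and cancellative. For a domain $R$, we let $R^\bullet$ be its monoid of nonzero elements and $R^\times$ its group of units. Arithmetical notions for $R$ refer to $R^\bullet$. The length set of $b$ in a monoid $M$ is written $\mathsf L_M(b)$, with $\mathsf L_M(b) = \{0\}$ for units. A submonoid is \emph{divisor-closed} if it contains all divisors of its elements. Length sets computed in such a submonoid agree with those computed in $M$.

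Let $H$ be an additive monoid without nonzero units. A surjective homomorphism $\theta \colon R^\bullet \to H$ is a \emph{transfer homomorphism} if $\theta^{-1}(0) = R^\times$ and, whenever $\theta(x) = h' + h''$ in $H$, there are $x', x'' \in R^\bullet$ with $x = x'x''$, $\theta(x') = h'$, and $\theta(x'') = h''$. In this case $\mathsf L_R(x) = \mathsf L_H(\theta(x))$ for all $x \in R^\bullet$ (\cite[Proposition~3.2.3]{GHK06}).

A \emph{degree function} on a domain $B$ is a homomorphism $\lambda \colon B^\bullet \to \nn_0$ such that $\lambda(f+g) \le \max\{\lambda(f), \lambda(g)\}$ whenever $f$, $g$, and $f+g$ are nonzero. Then $-\lambda$ extends to a valuation of the quotient field.

\subsection{A Preliminary Result} \label{sub:gluing}

The following construction, needed only in Section~\ref{sec:accp}, is a version of the gluing in \cite{GG24} with new indeterminates in place of new primes. Forcing an element $b$ to factor by adjoining $y$ and $b/y$ is a technique of Roitman \cite{Ro93}.

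Let $B$ be a domain with quotient field $F$. Let $(b_s, \ell_s)_{s \in S}$ be a family in which $b_s$ is a nonzero nonunit of $B$ and $\ell_s \in \nn_{\ge 2}$. Take independent indeterminates $y_{s,k}$ over $F$, for $s \in S$ and $k \in [1, \ell_s - 1]$, and set
\[
 y_{s,\ell_s} := \frac{b_s}{y_{s,1} \cdots y_{s,\ell_s - 1}} \qquad \text{and} \qquad B' := B\big[\, y_{s,k} : s \in S,\ k \in [1,\ell_s] \,\big].
\]
We call $B'$ the \emph{gluing} of $B$ along the given family. A formal monomial $\mu = \prod y_{s,k}^{m_{s,k}}$, with exponents in $\nn_0$, is \emph{reduced} if $\min_k m_{s,k} = 0$ for every $s$. We put $|\mu| := \sum m_{s,k}$.

Grade the Laurent polynomial ring $F[y_{s,k}^{\pm 1} : k < \ell_s]$ by exponent vectors. Each homogeneous component equals $F\mu$ for exactly one reduced $\mu$. Removing complete blocks $y_{s,1} \cdots y_{s,\ell_s} = b_s$ turns any formal monomial into $\mu \prod b_s^{e_s}$ with $\mu$ reduced and $e_s \in \nn_0$. Hence
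\begin{equation} \label{eq:free}
 B' = \bigoplus_{\mu \text{ reduced}} B\mu .
\end{equation}

\begin{lemma} \label{lem:gluing}
With this notation, the following statements hold.
\begin{enumerate}
\item If $B$ is integrally closed, then so is $B'$.
\item If $B$ satisfies the {\rm ACCP}, then so does $B'$.
\item If $b$ is an atom of $B$ associated with some $b_s$, then $\mathsf L_{B'}(b) = \{\ell_s : b_s B = bB\}$.
\item If $\lambda$ is a degree function on $B$ with $\lambda(b_s) = \ell_s$ for all $s$, then
\[
 \lambda\Big(\sum c_\mu \mu\Big) := \max \{\lambda(c_\mu) + |\mu| : c_\mu \ne 0\}
\]
is a degree function on $B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each choice $\kappa = (k_s)_{s \in S}$ of indices $k_s \in [1,\ell_s]$, the ring
\[
 B_\kappa := B[\, y_{s,k}^{\pm 1} : k \ne k_s \,] = \bigoplus_{\mu \text{ reduced}} B \mu \prod_s b_s^{-m_{s,k_s}}
\]
is a Laurent polynomial ring over $B$, so it is an integrally closed overring of $B'$. For every reduced $\mu$, some $\kappa$ makes all $m_{s,k_s}$ vanish. Therefore $B' = \bigcap_\kappa B_\kappa$.

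\smallskip
(2) Fix a total order on the grading group, compatible with addition. Highest and lowest terms are multiplicative, so divisors of nonzero homogeneous elements are homogeneous. Consider an equation $(c\mu)(c'\mu') = c''\mu''$ with $c, c', c'' \in B^\bullet$ and reduced monomials. Then $c'' = cc' \prod b_s^{e_s}$, where $e_s$ counts the complete blocks removed from $\mu\mu'$. Since the $b_s$ are nonunits,
\begin{equation} \label{eq:blocks}
 c \mid_B c'', \quad \text{and if } cB = c''B, \text{ then } c' \in B^\times \text{ and } \mu'' = \mu\mu' \text{ formally}.
\end{equation}
Let $(f_n)_{n \ge 1}$ be nonzero elements of $B'$ with $f_{n+1} \mid f_n$, and let $c_n\mu_n$ be the highest term of $f_n$. By \eqref{eq:blocks}, the ideals $c_nB$ ascend and hence stabilize. From then on the numbers $|\mu_n|$ do not increase, so they stabilize too. Thus, for large $n$, the highest term of $f_n/f_{n+1}$ lies in $B^\times$. The same holds for the lowest term, and so $f_n/f_{n+1} \in B^\times$.

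\smallskip
(3) Taking $c'' = 1$ in \eqref{eq:blocks} shows that $B'$ has the same units as $B$ and that each $y_{s,k}$ is an atom. This gives the inclusion $\supseteq$ and shows that $b$ is not an atom of $B'$. Conversely, let $b = \prod_{j=1}^n c_j\mu_j$ be a product of atoms. The formal product of the $\mu_j$ has degree zero, so it consists of complete blocks, and $b = \prod c_j \prod b_s^{e_s}$. If all $e_s$ vanished, then all $\mu_j$ would equal $1$ and $n$ would be $1$, which we have excluded. As $b$ is an atom of $B$, exactly one block occurs, its element $b_s$ is associated with $b$, and all $c_j$ are units. Each $\mu_j$ is then a single $y_{s,k}$, whence $n = \ell_s$.

\smallskip
(4) Take the Gauss extension of the valuation $-\lambda$ that gives each indeterminate the value $-1$. Then $y_{s,\ell_s}$ has value $-\lambda(b_s) + \ell_s - 1 = -1$ as well. The displayed function is the negative of this valuation.
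\end{proof}

\section{A Realization Result for a Single Finite Set} \label{sec:single}

Let $\Gamma$ be a nonempty, at most countable bipartite graph with vertex set $V = V_2 \sqcup V_3$ and edge set $C$, each edge joining $V_2$ to $V_3$. Set
\[
 G := \bigoplus_{v \in V} \langle e_v \rangle, \quad \text{where } e_v \text{ has order } p \text{ for } v \in V_p, \qquad \text{and} \qquad I := C \sqcup (V \times \nn).
\]
We attach a \emph{class} $g_i \in G$ to each $i \in I$. For $i = (v,k)$ we put $g_i := e_v$. For the edge $i$ joining $\alpha \in V_2$ and $\beta \in V_3$ we put $g_i := e_\alpha - e_\beta$. Observe that
\begin{equation} \label{eq:generate}
 \{g_i : i \in I \setminus (C \cup J)\} \text{ generates } G \text{ as a monoid, for every finite } J \subseteq I.
\end{equation}
Let $\sigma \colon \zz^{(I)} \to G$ be the homomorphism with $\sigma(\varepsilon_i) = g_i$, and define
\[
 \widetilde H_\Gamma := \{\bn \in \nn_0^{(I)} : \sigma(\bn) = 0\} \qquad \text{and} \qquad H_\Gamma := \{\bn \in \widetilde H_\Gamma : n_i \ne 1 \text{ for all } i \in C\}.
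\]
In the next section, $I$ will index the maximal ideals of a domain and $C$ will index its cusps. The first proof is the blockwise splitting of \cite[Proposition~3.1]{GG24}, with one block for each vertex.

\begin{prop} \label{prop:hf}
The monoid $H_\Gamma$ is half-factorial.
\end{prop}

\begin{proof}
Define an additive \emph{weight} $w \colon \nn_0^{(I)} \to \mathbb Q_{\ge 0}$ by $w(\varepsilon_i) := \frac16$ for $i \in C$ and $w(\varepsilon_i) := \frac1p$ for $i \in V_p \times \nn$. Since $\nn_0 \setminus \{1\}$ is generated by $2$ and $3$, each $\bn \in H_\Gamma$ is a sum of \emph{pieces}, by which we mean the vectors $\varepsilon_i$ with $i \notin C$ and the vectors $2\varepsilon_i$ and $3\varepsilon_i$ with $i \in C$. We have
\[
 3(e_\alpha - e_\beta) = e_\alpha \quad \text{and} \quad 2(e_\alpha - e_\beta) = e_\beta \qquad \text{for } \alpha \in V_2 \text{ and } \beta \in V_3 .
\]
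So every piece has class $e_v$ and weight $\frac1p$ for some $p \in \{2,3\}$ and $v \in V_p$. As $\sigma(\bn) = 0$, the number of pieces of class $e_v$ in our sum is a multiple of $p$. Collecting them $p$ at a time, we write $\bn$ as a sum of elements of $H_\Gamma$ of weight $1$.

Consequently, nonzero elements of $H_\Gamma$ have positive integer weight, and the atoms are exactly the elements of weight $1$. Hence $\mathsf L_{H_\Gamma}(\bn) = \{w(\bn)\}$.
\end{proof}

Three edges suffice to destroy this property in the larger monoid.

\begin{example} \label{ex:star}
Let $\Gamma$ be the star with center $\beta \in V_3$, leaves $\alpha_1, \alpha_2, \alpha_3 \in V_2$, and corresponding edges $c_1, c_2, c_3$. Put $\boldsymbol u := \sum_{k=1}^3 (\varepsilon_{c_k} + \varepsilon_{(\alpha_k,1)}) \in \widetilde H_\Gamma$. A divisor of $\boldsymbol u$ involves $c_k$ if and only if it involves $(\alpha_k,1)$, and it involves none or all of the edges. So $\boldsymbol u$ is an atom, whereas
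\[
 2\boldsymbol u = 2(\varepsilon_{c_1} + \varepsilon_{c_2} + \varepsilon_{c_3}) + 2\varepsilon_{(\alpha_1,1)} + 2\varepsilon_{(\alpha_2,1)} + 2\varepsilon_{(\alpha_3,1)}
\]
is a sum of four atoms.
\end{example}

To obtain a prescribed set $L$, we glue one block of each length $\ell \in L$ along a common element. The common element will be a box, and the blocks will be its partitions into parallel slices. This use of boxes is due to Kainrath (\cite{Ka99}, see also \cite[Section~7.4]{GHK06}). Our task is to encode a box by a graph.

\begin{theorem} \label{thm:single}
For every finite nonempty $L \subseteq \nn_{\ge 2}$, there is a finite bipartite graph $\Gamma$ such that $L$ is a length set of $\widetilde H_\Gamma$.
\end{theorem}

\begin{proof}
Let $Q := \prod_{\ell \in L} [1,\ell]$. For $\ell \in L$ and $k \in [1,\ell]$, call $\{x \in Q : x_\ell = k\}$ a \emph{slice of direction} $\ell$. Let $U \subseteq \ff_3^Q$ be the subspace spanned by the indicator functions of all slices.

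\smallskip
\noindent\textbf{Claim.} The indicator function $1_Y$ of a set $Y \subseteq Q$ lies in $U$ if and only if $Y$ is a union of slices of one direction.

\smallskip
\noindent\emph{Proof of Claim.} The condition is clearly sufficient. If $1_Y \in U$, then $1_Y(x) = \sum_{\ell \in L} f_\ell(x_\ell)$ for certain maps $f_\ell \colon [1,\ell] \to \ff_3$. The image of $1_Y$ is the sumset of the images of the $f_\ell$. Two subsets of $\ff_3$ with at least two elements each have sumset $\ff_3$, whereas $1_Y$ omits the value $2$. So at most one $f_\ell$ is nonconstant, and the claim follows.

\smallskip
Choose linear forms $\psi_1, \dots, \psi_r$ on $\ff_3^Q$, with $r \ge 1$, whose common kernel is $U$. For $s \in [1,r]$ and $x \in Q$, let $a_{s,x} \in \{3,4,5\}$ represent $\psi_s(1_{\{x\}})$. Start with vertices $\omega_1, \dots, \omega_r$. For each $x \in Q$, add a cycle on $\sum_s a_{s,x}$ new vertices. Join each vertex of this cycle to exactly one of $\omega_1, \dots, \omega_r$, in such a way that $a_{s,x}$ of them are joined to $\omega_s$. Let $V_3$ be the set of all vertices so far. Now subdivide every edge once, and let $V_2$ be the set of midpoints. This defines $\Gamma$. Its edge set is a disjoint union $C = \bigsqcup_{x \in Q} C_x$, where $C_x$ comes from the cycle for $x$ and the edges leaving that cycle.

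Identify each subset of $C$ with its indicator vector in $\nn_0^{(I)}$. A set $Z \subseteq C$ lies in $\widetilde H_\Gamma$ if and only if, for $p \in \{2,3\}$, the number of edges of $Z$ at each vertex of $V_p$ is divisible by $p$. Midpoints have degree $2$ and the cycle vertices in $V_3$ have degree $3$. At these vertices the condition says that $Z$ contains all of the edges or none. By connectedness, this means that $Z = \bigcup_{x \in Y} C_x$ for some $Y \subseteq Q$. The number of edges of such a set at $\omega_s$ is $\sum_{x \in Y} a_{s,x}$, which represents $\psi_s(1_Y)$. So the remaining conditions say that $1_Y \in U$.

By the claim, $C \in \widetilde H_\Gamma$, and its divisors correspond to the unions of slices of one direction. No slice contains another, so the atoms dividing $C$ correspond to the slices. The factorizations of $C$ therefore correspond to the partitions of $Q$ into slices. Slices of different directions meet. Hence there is exactly one partition for each $\ell \in L$, and it has $\ell$ parts. Thus the length set of $C$ is $L$.
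\end{proof}

\section{Proof of Theorem \ref{thm:noetherian}} \label{sec:noetherian}

Fix a countable algebraically closed field $K$ and a graph $\Gamma$, with $G$, $I$, $C$, and $(g_i)_{i \in I}$ as at the beginning of Section~\ref{sec:single}. Put
\[
 O_i := K + t^2K[[t]] \ \text{ for } i \in C, \qquad O_i := K[[t]] \ \text{ for } i \in I \setminus C .
\]
In both cases $O_i^\times$ consists of the elements of $O_i$ of order zero, and it contains $1 + t^2K[[t]]$.

We first construct a family of expansions of the polynomial ring $A := K[X_1, X_2, \dots]$ by finite approximations. The argument follows the tradition of the realization theorems for Dedekind domains in \cite{Cl68, He74, GHS96}. We give a full proof because we must control power series up to units of $O_i$, and not merely their orders. For an earlier Noetherian domain with infinitely many cusps, see \cite{Ho73}.

\begin{lemma} \label{lem:embeddings}
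There are injective $K$-algebra homomorphisms $\varphi_i \colon A \to K[[t]]$, for $i \in I$, with the following properties.
\begin{enumerate}
\item[(a)] If $f \in A^\bullet$, then $\varphi_i(f) \in O_i^\times$ for almost all $i$, and $\sum_i (\ord \varphi_i(f))\, g_i = 0$.
\item[(b)] Let $(a_i)_{i \in I}$ be nonzero power series, almost all equal to $1$, with $\sum_i (\ord a_i)\, g_i = 0$. Then some $f \in A$ satisfies $\varphi_i(f) \in a_iO_i^\times$ for all $i \in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{stage} $(J, n, N, E, z)$ consists of a finite set $J \subseteq I$, integers $n \ge 1$ and $N \ge 2$, a finite set $E$ of irreducible polynomials in $K[X_1, \dots, X_n]$, and points $z_j \in K[t]^n$ for $j \in J$, such that every $f \in E$ satisfies
\begin{equation} \label{eq:stage}
 \ord f(z_j) \le N - 2 \ \text{ for all } j \in J \qquad \text{and} \qquad \sum_{j \in J} (\ord f(z_j))\, g_j = 0 .
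\end{equation}
A stage $(J', n', N', E', z')$ \emph{extends} this one if $J \subseteq J'$, $n \le n'$, $N \le N'$, $E \subseteq E'$, and the following two conditions hold.
\begin{enumerate}
\item[(E1)] For $j \in J$, the first $n$ coordinates of $z'_j$ are congruent to those of $z_j$ modulo $t^N$.
\item[(E2)] For $j \in J' \setminus J$, the first $n$ coordinates of $z'_j$ lie in $O_j$, and $\ord f(z'_j) = 0$ for all $f \in E$.
\end{enumerate}
These conditions automatically preserve \eqref{eq:stage} for the members of $E$. Every stage can be extended in the following four ways.

\smallskip
(i) \emph{Increasing $n$ and $N$.} Append zero coordinates to the points, and replace $N$ by any larger integer.

\smallskip
(ii) \emph{Adding an index $i \notin J$.} Take for $z_i$ a point of $K^n$ at which no member of $E$ vanishes.

\smallskip
(iii) \emph{Adding an irreducible $f \in A$ to $E$.} By (i), we may assume that $f \in K[X_1, \dots, X_n]$. If $f$ is a scalar multiple of a member of $E$, we simply add it, so suppose that it is not. A nonzero polynomial cannot vanish on a product of infinite subsets of $K(t)$. Hence, for each $j \in J$, we can choose $z'_j \in z_j + t^NK[t]^n$ with $f(z'_j) \ne 0$. By \eqref{eq:generate}, there are a finite set $J_1 \subseteq I \setminus (C \cup J)$ and integers $m_i \in \nn$ such that
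\[
 \sum_{j \in J} (\ord f(z'_j))\, g_j + \sum_{i \in J_1} m_i g_i = 0 .
\]
As $K$ is perfect and $f$ is irreducible, some derivative $\partial f/\partial X_k$ is nonzero. The prime element $f$ does not divide $h := (\partial f/\partial X_k) \prod_{e \in E} e$. By the Nullstellensatz, there is $\xi \in K^n$ with $f(\xi) = 0$ and $h(\xi) \ne 0$. For $i \in J_1$, let $z'_i$ arise from $\xi$ by adding $t^{m_i}$ to the $k$-th coordinate. Then $\ord f(z'_i) = m_i$ by Taylor's formula, and $\ord e(z'_i) = 0$ for all $e \in E$. Since $O_i = K[[t]]$ for $i \in J_1$, we obtain an extension with $J' = J \cup J_1$, $n' = n$, $E' = E \cup \{f\}$, and $N'$ sufficiently large.

\smallskip
(iv) \emph{Serving a family $(a_i)$ as in {\rm (b)} with all $a_i \in K[t]$.} By (i) and (ii), we may assume that $a_i = 1$ for $i \notin J$ and that $\ord a_j \le N - 2$ for $j \in J$. Append $a_j$ to $z_j$ as a new coordinate, and add $X_{n+1}$ to $E$.

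\smallskip
There are only countably many indices, irreducible polynomials, and families as in (iv). Starting from $J = E = \emptyset$, we can thus form a sequence of stages, each extending its predecessor, in which all of them are treated and in which $n$ and $N$ tend to infinity. By (E1), the $k$-th coordinate of $z_i$ converges $t$-adically. Define $\varphi_i(X_k)$ to be its limit.

Consider a stage $(J,n,N,E,z)$ of the sequence and some $f \in E$. For $j \in J$ we have $\varphi_j(f) \equiv f(z_j)$ modulo $t^N$, so \eqref{eq:stage} gives
\begin{equation} \label{eq:limit}
 \varphi_j(f) \in f(z_j)\big(1 + t^2K[[t]]\big) \subseteq f(z_j)O_j^\times .
\end{equation}
An index $i \notin J$ enters at a later step, to which (E2) applies. Afterwards the coordinates of $z_i$ change only by multiples of $t^2$. Therefore $\varphi_i(X_1), \dots, \varphi_i(X_n) \in O_i$ and $\ord \varphi_i(f) = 0$, whence
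\begin{equation} \label{eq:limit2}
 \varphi_i(f) \in O_i^\times \quad \text{for all } i \notin J .
\end{equation}
By \eqref{eq:stage}--\eqref{eq:limit2}, every irreducible $f$ has nonzero image under each $\varphi_i$ and satisfies (a). Since $A$ is factorial, the $\varphi_i$ are injective and (a) holds in general. In (b), truncating $a_i$ after the term of degree $1 + \ord a_i$ does not change $a_iO_i^\times$. So we may assume that all $a_i$ are polynomials, and then the variable added in (iv) is as required by \eqref{eq:limit} and \eqref{eq:limit2}.
\end{proof}

\begin{prop} \label{prop:domain}
There is a one-dimensional Noetherian domain $R \supseteq K$ with transfer homomorphisms $R^\bullet \to H_\Gamma$ and $\overline R^{\,\bullet} \to \widetilde H_\Gamma$, such that $\overline R$ is a Dedekind domain with class group isomorphic to $G$. If $C$ is finite, then $\overline R$ is a finitely generated $R$-module.
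\end{prop}

\begin{proof}
Extend the maps of Lemma~\ref{lem:embeddings} to the quotient field $F$ of $A$. Put $v_i := \ord \circ\, \varphi_i$ and
\[
 R := \bigcap_{i \in I} \varphi_i^{-1}(O_i) \ \subseteq \ D := \bigcap_{i \in I} \varphi_i^{-1}(K[[t]]) \ \subseteq \ F .
\]
Property (a) extends to all $x \in F^\times$. Hence $\dv(x) := (v_i(x))_{i \in I}$ defines a homomorphism $F^\times \to \ker \sigma$.

\smallskip
\emph{Transfer homomorphisms.} Property (b), applied with $a_i = t^{n_i}$, shows that $\dv(D^\bullet) = \widetilde H_\Gamma$ and $\dv(R^\bullet) = H_\Gamma$. In either ring, an element is a unit if and only if its divisor is zero. For $x, x' \in D^\bullet$, we have $x/x' \in D$ as soon as $\dv(x) - \dv(x') \in \widetilde H_\Gamma$. So $\dv \colon D^\bullet \to \widetilde H_\Gamma$ is a transfer homomorphism.

Now let $x \in R^\bullet$ and $\dv(x) = \bn' + \bn''$ with $\bn', \bn'' \in H_\Gamma$. Put $a_i := \varphi_i(x)$ if $n'_i > 0 = n''_i$, and $a_i := t^{n'_i}$ otherwise. Then $\ord a_i = n'_i$ and $a_i \in O_i$. Moreover $\varphi_i(x)/a_i \in O_i$. This is clear if $n''_i = 0$, and otherwise $O_i$ contains every series of order $n''_i$. By (b), there is $x' \in A$ with $\varphi_i(x') \in a_iO_i^\times$ for all $i$. Then $x'$ and $x/x'$ lie in $R$, and their divisors are $\bn'$ and $\bn''$. Thus $\dv \colon R^\bullet \to H_\Gamma$ is a transfer homomorphism.

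For later use, we note a consequence of surjectivity and \eqref{eq:generate}: finitely many of the values $v_i(x)$ can be prescribed arbitrarily in $\nn_0$ with $x \in D^\bullet$, and arbitrarily in $\nn_0 \setminus \{1\}$ with $x \in R^\bullet$. In particular, neither ring is a field.

\smallskip
\emph{The Noetherian property.} For $a \in R^\bullet$, the natural map $R \to \prod_i O_i/\varphi_i(a)O_i$ has kernel $aR$. All factors of the product are finite-dimensional over $K$, and almost all are zero. So $R/aR$ is finite-dimensional for every $a \in R^\bullet$, and hence $R$ is Noetherian of dimension one. The same argument applies to $D$. As $D$ contains $A$ and is an intersection of valuation rings of $F$, it is a Dedekind domain with quotient field $F$.

\smallskip
\emph{The integral closure.} Let $x \in D$. By (a), there is a finite set $J$ with $\varphi_i(x) \in O_i$ for all $i \notin J$. Choose $c \in R^\bullet$ with $v_j(c) = 2$ for all $j \in J$. Then $cR[x] \subseteq R$. So $x$ lies in the quotient field of $R$ and, since $R$ is Noetherian, is integral over $R$. Thus $\overline R = D$. If $C$ is finite, then $J = C$ works for all $x$ at once. In that case $cD \subseteq R$, and $D$ is a finitely generated $R$-module.

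\smallskip
\emph{The class group.} Since finitely many values can be prescribed, the ideals $P_i := \{x \in D : v_i(x) > 0\}$ are distinct maximal ideals, and $v_i$ is the normalized $P_i$-adic valuation. There are no other maximal ideals, because $\prod_i P_i^{v_i(a)} \subseteq aD$ for each $a \in D^\bullet$. By \eqref{eq:generate}, every element of $\ker \sigma$ is a difference of two elements of $\widetilde H_\Gamma$. Hence $\dv(F^\times) = \ker \sigma$, and the class group of $D$ is $\zz^{(I)}/\ker \sigma \cong G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noetherian}]
For any $\Gamma$, the domain $R$ of Proposition~\ref{prop:domain} is half-factorial by Proposition~\ref{prop:hf}, and $\overline R$ has the same length sets as $\widetilde H_\Gamma$.

For (2), take the finite graph $\Gamma_L$ given by Theorem~\ref{thm:single}. Then $C$ and $G$ are finite.

For (1), let $\Gamma$ be the disjoint union of the graphs $\Gamma_L$ over the countably many finite nonempty sets $L \subseteq \nn_{\ge 2}$. Each $\widetilde H_{\Gamma_L}$ is a divisor-closed submonoid of $\widetilde H_\Gamma$, so each $L$ is a length set of $\widetilde H_\Gamma$.
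\end{proof}

The two parts of the theorem cannot be combined. When the integral closure is a finitely generated module, it retains a weak form of half-factoriality, namely finite elasticity.

\begin{prop} \label{prop:sharp}
Let $R$ be a one-dimensional Noetherian half-factorial domain such that $D := \overline R$ is a finitely generated $R$-module. Then there is $\omega \in \nn$ such that $\max L \le \omega \min L$ for every length set $L$ of $D$.
\end{prop}

\begin{proof}
Factorization length in $R$ extends to a homomorphism $\lambda$ from the multiplicative group of the quotient field to $\zz$. This is the boundary map of \cite{Co99}. The conductor $\mathfrak f := (R : D)$ is nonzero. Fix a nonzero nonunit $c$ of $D$ in $\mathfrak f$, and let $\omega$ be the number of prime ideal factors of $cD$, counted with multiplicity. For $x \in D^\bullet$ we have $cx^n \in R$ for all $n$, so $\lambda(x) \ge 0$. In particular, $\lambda$ vanishes on $D^\times$. Moreover,
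\begin{equation} \label{eq:divides}
 \text{if } x \in D^\bullet \text{ and } \lambda(x) > \omega, \text{ then some atom of } R \text{ divides } x \text{ in } D .
\end{equation}
Indeed, $cx$ is a product of more than $\omega$ atoms of $R$. In $D$, the element $c$ divides a subproduct of at most $\omega$ of them, and any remaining atom divides $x$.

It follows from \eqref{eq:divides} that $\lambda(u) \le \omega$ for every atom $u$ of $D$. It remains to show that $\lambda(u) \ge 1$, for then every factorization length of $b \in D^\bullet$ lies between $\lambda(b)/\omega$ and $\lambda(b)$.

\smallskip
\noindent\textbf{Claim.} Every $y \in D^\bullet$ has a power $y^n = rz$ with $n \in \nn$, $r \in R^\bullet$, $z \in D^\bullet$, and $\lambda(z) = 0$.

\smallskip
\noindent\emph{Proof of Claim.} We use induction on the number of maximal ideals of $D$ containing $y$. If $\lambda(y) = 0$, there is nothing to prove. Otherwise, by \eqref{eq:divides}, an atom $a$ of $R$ divides a power of $y$. Write the minimum of $v_P(y)/v_P(a)$, over the maximal ideals $P$ of $D$ containing $a$, as $m/k$ with $m, k \in \nn$. Then $y^k/a^m$ belongs to $D$ and lies in fewer maximal ideals than $y$. Applying the induction hypothesis to this element proves the claim.

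\smallskip
Now let $x \in D^\bullet$ with $\lambda(x) = 0$. We show that $x$ is a unit. Let $\mathfrak p$ range over the finitely many maximal ideals of $R$ containing $\mathfrak f$, so that $R = D \cap \bigcap_{\mathfrak p} R_{\mathfrak p}$. By the Chinese Remainder Theorem, there is $y \in D^\bullet$ with the following properties.
\begin{itemize}
\item If $x$ is a unit of $D_{\mathfrak p}$, then $xy \in 1 + \mathfrak f D_{\mathfrak p}$.
\item Otherwise, $y$ lies in exactly those maximal ideals of $D_{\mathfrak p}$ that do not contain $x$.
\end{itemize}
In the second case $xy$ lies in the Jacobson radical of $D_{\mathfrak p}$, a power of which is contained in $\mathfrak f D_{\mathfrak p} \subseteq R_{\mathfrak p}$. Hence $(xy)^n \in R$ for all large $n$. By the claim, we can choose such an $n$ with $y^n = rz$ as above. In neither case does $y$ lie in the Jacobson radical of $D_{\mathfrak p}$, and so $r \notin \mathfrak p$. Therefore $x^nz = (xy)^n/r$ lies in $D$ and in every $R_{\mathfrak p}$, hence in $R$. Since $\lambda(x^nz) = 0$, this element is a unit, and so is $x$.
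\end{proof}

\section{Proof of Theorem \ref{thm:accp}} \label{sec:accp}

Here we use Lemma~\ref{lem:gluing} twice. One gluing creates all length sets, and a chain of further gluings makes a suitable subring half-factorial. The second step works in great generality. Its use of the elements $a + T_a$ and $aT_a$ to make $a$ integral is modeled on Coykendall's example \cite{Co03}.

\begin{prop} \label{prop:universal}
Let $K$ be a field, and let $A \supseteq K$ be an integrally closed domain with $A = K \oplus \mathfrak m$ for some nonzero ideal $\mathfrak m$. Then there is a half-factorial domain $R \supseteq K$ such that $A$ is a subring of $\overline R$ and $A^\bullet$ is divisor-closed in $\overline R^{\,\bullet}$. If $A$ satisfies the {\rm ACCP}, then so does $\overline R$.
\end{prop}

\begin{proof}
We construct domains $R_0 \subseteq R_1 \subseteq \cdots$, with integral closures $D_n \supseteq A$ and compatible degree functions $\lambda$ on the $D_n$, such that
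\begin{equation} \label{eq:invariant}
 \{f \in D_n^\bullet : \lambda(f) = 0\} = A^\bullet \qquad \text{and} \qquad R_n \cap A = K .
\end{equation}

Let $D_0 := A[T_a : a \in \mathfrak m]$ be a polynomial ring, let $\lambda$ be the total degree in the $T_a$, and let $\mathfrak t$ be the ideal generated by the $T_a$. Set
\[
 R_0 := K[\, a + T_a : a \in \mathfrak m \,] + \mathfrak m \mathfrak t .
\]
This ring contains the nonzero ideal $\mathfrak m\mathfrak t$ of $D_0$, so the two rings have the same quotient field. The elements $a$ and $T_a$ generate $D_0$ over $K$, and they are roots of $Z^2 - (a + T_a)Z + aT_a \in R_0[Z]$. As $D_0$ is integrally closed, it is the integral closure of $R_0$. Suppose that $f = P\big((a + T_a)_a\big) + h$ lies in $A$, where $P$ is a polynomial over $K$ and $h \in \mathfrak m\mathfrak t$. Reducing modulo $\mathfrak m D_0$ gives $P\big((T_a)_a\big) \in K$, so $P$ is constant. Then $h \in A \cap \mathfrak t = 0$ and $f \in K$. This proves \eqref{eq:invariant} for $n = 0$.

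Given $R_n$, consider the family of all pairs $(b, \lambda(b))$ with $b \in R_n^\bullet$ and $\lambda(b) \ge 2$. Let $R_{n+1}$ and $D_{n+1}$ be the gluings of $R_n$ and $D_n$ along this family, formed with the same indeterminates. They have the same quotient field, and $D_{n+1}$ is integral over $R_{n+1}$. By Lemma~\ref{lem:gluing}(1), it is the integral closure of $R_{n+1}$. Lemma~\ref{lem:gluing}(4) extends $\lambda$ to $D_{n+1}$ without creating new elements of degree zero. By \eqref{eq:free}, we have $R_{n+1} \cap D_n = R_n$. So \eqref{eq:invariant} holds for $n+1$.

Put $R := \bigcup_n R_n$. Its integral closure is $D := \bigcup_n D_n$. By \eqref{eq:invariant}, the elements of degree $0$ in $R^\bullet$ are units, so those of degree $1$ are atoms. An element of $R_n$ of degree $\ell \ge 2$ is a product of $\ell$ elements of $R_{n+1}$ of degree $1$. Hence the atoms of $R$ are exactly its elements of degree $1$, and $\mathsf L_R(b) = \{\lambda(b)\}$ for all $b \in R^\bullet$. Thus $R$ is half-factorial. The monoid $A^\bullet$ is the zero set of $\lambda \colon D^\bullet \to \nn_0$, so it is divisor-closed.

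Finally, suppose that $A$ satisfies the ACCP, and let $f_k = a_kf_{k+1}$ in $D^\bullet$ for all $k \in \nn$. The degrees $\lambda(f_k)$ stabilize, so after dropping finitely many terms we may assume that all $a_k$ lie in $A$. The $A$-module $D_0$ is free, and by \eqref{eq:free} each basis of $D_n$ extends to a basis of $D_{n+1}$. So $D$ is free over $A$, and there is an $A$-linear map $\pi \colon D \to A$ with $\pi(f_1) \ne 0$. The equations $\pi(f_k) = a_k\pi(f_{k+1})$ in $A^\bullet$ now force almost all $a_k$ to be units.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:accp}]
Let $B$ be the polynomial ring over $K$ with one variable $X_L$ for each nonempty $L \subseteq \nn_{\ge 2}$. Let $A$ be the gluing of $B$ along all pairs $(X_L, \ell)$ with $\ell \in L$. Since $B$ is factorial, Lemma~\ref{lem:gluing} shows that $A$ is integrally closed, satisfies the ACCP, and has $\mathsf L_A(X_L) = L$ for every $L$.

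By \eqref{eq:free}, the products of a monomial in the $X_L$ with a reduced monomial form a $K$-basis of $A$. This basis is closed under multiplication, and a product of two of its members equals $1$ only if both do. So the basis elements other than $1$ span a nonzero ideal $\mathfrak m$ with $A = K \oplus \mathfrak m$. Proposition~\ref{prop:universal} yields a half-factorial domain $R \supseteq K$ such that $\overline R$ satisfies the ACCP and
\[
 \mathsf L_{\overline R}(X_L) = \mathsf L_A(X_L) = L \quad \text{for every nonempty } L \subseteq \nn_{\ge 2}. \qedhere
\]
\end{proof}

We close with some comments on the domains obtained.

\begin{remark}
(1) Example~\ref{ex:star} and Proposition~\ref{prop:domain} already answer both questions of the introduction. They give a Dedekind domain with class group $(\zz/2\zz)^3 \oplus \zz/3\zz$ in which the square of an atom is a product of four atoms. Three $K$-linear conditions cut out a half-factorial order in it.

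\smallskip
(2) The monoid algebras of \cite{GG24} are not integrally closed (\cite[Remark~4.2]{GG24}). Theorem~\ref{thm:accp} shows in particular that their system of length sets also occurs for an integrally closed domain with the ACCP.

\smallskip
(3) The domains of Theorem~\ref{thm:noetherian} have infinitely many maximal ideals. In dimension one this is unavoidable, since a semilocal Dedekind domain is principal. We do not know whether the integral closure of a local Noetherian half-factorial domain of higher dimension must be half-factorial.
\end{remark}

\end{document}
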